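\documentclass{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{\bf Simple Periodic Groups Saturated with\\ Finite Frobenius Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{question}{Question}

\def\zz{\mathbb{Z}}
\def\ff{\mathbb{F}}
\def\xx{\mathfrak{X}}
\def\AGL{\mathop{\rm AGL}\nolimits}
\def\proof{\noindent{\it Proof.} $\,$}
\def\eop{\hfill $\Box$\vspace{1ex}}

\begin{document}
\maketitle

\begin{abstract}
We construct an infinite simple periodic group, generated by three
involutions, in which every finite subgroup lies in a finite Frobenius
subgroup and which has no subgroup of order $4$. This answers two
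questions of Sozutov from the Kourovka Notebook. There are $2^{\aleph_0}$
such groups, and the Frobenius subgroups can be taken to be affine groups
over prime fields.
\end{abstract}

\section{Introduction}

A basic problem in the theory of periodic groups is to decide how far the
finite subgroups of a group determine its structure. Following Shlepkin,
a group $G$ is called {\it saturated}\/ with a class $\xx$ of finite groups
if every finite subgroup of $G$ lies in a subgroup of $G$ isomorphic to a
member of $\xx$. The condition is especially strong when $G$ contains
involutions, since any two of them generate a finite group. For instance,
a periodic group saturated with dihedral groups is locally finite
\cite{AK}. Shlepkin's Problem 14.101 in \cite{Kour} asks whether the same
holds for simple groups of Lie type of bounded rank.

This paper is concerned with Frobenius groups. A subgroup $C$ of $G$ is
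{\it malnormal}\/ if $C\cap gCg^{-1}=1$ for all $g\in G\setminus C$. A
possibly infinite group $G$ is a {\it Frobenius group}\/ if it is the
semidirect product of a normal subgroup $L\neq 1$, the {\it kernel}, and a
malnormal subgroup $C\neq 1$ whose conjugates cover $G\setminus L$.
Sozutov asked the following \cite[Problems 20.94 and 20.95]{Kour}.

\begin{question}\label{q1}
Is there an infinite simple periodic group saturated with finite Frobenius
groups?
\end{question}

\begin{question}\label{q2}
Let $G$ be a periodic group saturated with finite Frobenius groups. Assume
that $G$ contains an involution but no four-subgroup. Does $G$ have to be
a Frobenius group?
\end{question}

Durakov and Sozutov \cite{DS1,DS2} obtained structure theorems for groups
saturated with finite Frobenius groups under additional finiteness
conditions. In the other direction, the $Z^*$-theorem \cite{SD} and the
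Baer--Suzuki theorem \cite{MOS} are known to fail for periodic groups. The
closest examples known to us are the non-split sharply 2-transitive groups
of bounded exponent of Amelio \cite{Am}. They contain affine groups over
prime fields, but their construction is not designed to put every finite
subgroup, or even every cyclic one, inside a finite Frobenius subgroup.

We answer both questions by means of a general existence theorem. We write
$\zz_n$ for the cyclic group of order $n$, $D_{2n}$ for the dihedral group
of order $2n$, and $\AGL_1(p)$ for the group of maps $x\mapsto ax+b$,
$a\neq 0$, of the field $\ff_p$.

\begin{theorem}\label{main}
Let $\xx$ be a class of finite groups such that
\begin{itemize}
\item[(i)] no member of\/ $\xx$ has order divisible by $4$,
\item[(ii)] $\zz_{2n}$ embeds in a member of\/ $\xx$ for infinitely many
$n$, and
\item[(iii)] $D_{2n}$ embeds in a member of\/ $\xx$ for infinitely many $n$.
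\end{itemize}
Then there is an infinite simple periodic group, generated by three
involutions, which is saturated with $\xx$ and contains a copy of every
member of\/ $\xx$.
\end{theorem}

\begin{corollary}\label{answer}
Question \ref{q1} has a positive answer and Question \ref{q2} has a
negative answer.
\end{corollary}

\proof Let $\xx$ consist of the groups $\AGL_1(p)$ for the primes
$p\equiv 3 \pmod 4$. Each of them is a Frobenius group of twice odd order
that contains $\zz_{p-1}$ and $D_{2p}$. The group given by Theorem
\ref{main} contains involutions and has no subgroup of order $4$. Being
simple, it is not a Frobenius group. \eop

The group of Theorem \ref{main} has infinite exponent, and we make no claim
about saturation with a finite set of Frobenius groups.

The group is a direct limit of hyperbolic groups. This way of producing
periodic groups goes back to Gromov and Ol'shanskii, and the device of
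adding generators and then expressing them in the old ones is also well
known; see \cite{Ol,Os2}. Our task is to control all finite subgroups while
products of involutions are being given odd order. Such a relation makes
two involutions conjugate in a new way, so we do not try to control
centralisers of involutions. We keep track of the normalisers of subgroups
of odd order instead, and this turns out to be enough.

\section{Hyperbolic groups}

We first collect the results that we use. A subgroup $P$ of $H$ is
{\it almost malnormal}\/ if $P\cap hPh^{-1}$ is finite for all
$h\in H\setminus P$. A hyperbolic group is {\it non-elementary}\/ if it is
not virtually cyclic.

\begin{fact}[\cite{BH,Ol,MS}]\label{hyp}
Let $H$ be a hyperbolic group.
\begin{itemize}
\item[(i)] The finite subgroups of $H$ have bounded order.
\item[(ii)] Every element $g$ of infinite order lies in a unique maximal
virtually cyclic subgroup $E(g)$, which is quasiconvex and almost
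malnormal.
\item[(iii)] A finitely generated subgroup of $H$ is quasiconvex if and
only if it is undistorted.
\item[(iv)] $H$ acts with finite stabilisers on a finite-dimensional
contractible simplicial complex in which every finite subgroup of $H$
fixes a point.
\end{itemize}
An amalgamated product of two hyperbolic groups over a finite subgroup is
hyperbolic.
\end{fact}

\begin{fact}\label{free}
Let $G$ be a non-elementary hyperbolic group without non-trivial finite
normal subgroups.
\begin{itemize}
\item[(i)] $G$ has malnormal quasiconvex free subgroups of every finite
rank.
\item[(ii)] Every non-trivial normal subgroup of $G$ contains an element
$y$ of infinite order with $E(y)=\langle y\rangle$.
\end{itemize}
\end{fact}

Part (i) follows from \cite[Theorem 2.24]{DGO}, as hyperbolically embedded
subgroups of $G$ are undistorted and almost malnormal. For (ii), a
non-trivial normal subgroup is non-elementary, and the largest finite
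subgroup that it normalises is normal in $G$, hence trivial. Any
non-elementary subgroup that normalises no non-trivial finite subgroup
contains an element $y$ as stated; see \cite[\S 3]{Ol} or
\cite[Lemma 5.6]{Hull}.

The next fact is the Dehn filling theorem \cite{Os1} together with the
Cohen--Lyndon property \cite{Sun}. These results apply because $H$ is
hyperbolic relative to $P$ by \cite[Theorem 7.11]{Bow}.

\begin{fact}\label{dehn}
Let $H$ be a hyperbolic group, $P<H$ an infinite quasiconvex almost
malnormal subgroup, and $\Omega$ a finite subset of $H$. There is a finite
set $S\subseteq P\setminus\{1\}$ with the following property. Let
$N\lhd P$ be disjoint from $S$, and let $K$ be the normal closure of $N$
in $H$. Then
\begin{itemize}
\item[(i)] $K\cap P=N$, and $H\to H/K$ is injective on $\Omega$;
\item[(ii)] $H/K$ is hyperbolic if $P/N$ is hyperbolic;
\item[(iii)] $K$ is the free product of the groups $tNt^{-1}$, where $t$
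runs through a suitable left transversal $T$ of $PK$ in $H$.
\end{itemize}
\end{fact}

We call a normal subgroup of $P$ {\it deep}\/ if it is disjoint from such
a set $S$. Finally we need Smith's theorem.

\begin{fact}[{\cite[VII.10]{Br}}]\label{smith}
Let a finite $p$-group act cellularly on a finite-dimensional acyclic
CW-complex, so that the stabiliser of each cell fixes it pointwise. Then
the fixed point set is acyclic modulo $p$. In particular it is non-empty
and connected.
\end{fact}

From now on $\xx$ is a class as in Theorem \ref{main}.

\begin{definition}\label{def}
A hyperbolic group $H$ is {\rm good} if
\begin{itemize}
\item[(G1)] every finite subgroup of $H$ embeds in a member of\/ $\xx$, and
\item[(G2)] for every subgroup $Q\leq H$ of odd prime order there is a
finite subgroup $M_Q\leq H$ that contains $N_H(Q)$ and all finite
subgroups of $H$ containing $Q$.
\end{itemize}
A good group is {\rm admissible} if it is infinite, is generated by three
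involutions and has a subgroup of odd prime order. An {\rm admissible
quotient} of an admissible group is a quotient by a torsion-free normal
subgroup which is again admissible.
\end{definition}

Notice that (G1) only asks for an abstract embedding. A good group has no
subgroup of order $4$. By (G2), a finite subgroup of order greater than
$2$ has finite centraliser and therefore finite normaliser.

\begin{lemma}\label{elem}
Let $G$ be admissible. Every infinite virtually cyclic subgroup of $G$ is
isomorphic to $\zz$, $\zz\times\zz_2$ or $D_\infty$. Furthermore $G$ is
non-elementary and has no non-trivial finite normal subgroup.
\end{lemma}

\proof An infinite virtually cyclic subgroup $E$ has a finite normal
subgroup $W$ with $E/W\cong\zz$ or $D_\infty$. Since $N_G(W)$ is infinite,
$|W|\leq 2$. If $|W|=2$, then $E/W$ has no involution, as there is no
subgroup of order $4$. Hence $E\cong\zz\times\zz_2$ in this case. None of
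the three groups has a subgroup of odd prime order, so $G$ is
non-elementary.

A finite normal subgroup of $G$ has order at most $2$ for the same reason.
A central involution would be the only involution of $G$. This is
impossible, since $G$ is infinite and generated by involutions. \eop

\section{Finite subgroups of Dehn fillings}

We show that suitable fillings of good groups are good. The idea of using
the Cohen--Lyndon property to attach spaces to a classifying space also
appears in the work of Petrosyan and Sun \cite{PS}.

\begin{proposition}\label{fill}
Let $H$ be good. Let $P<H$ be an infinite quasiconvex almost malnormal
subgroup whose finite subgroups have order at most $2$. Let $N\lhd P$ be
deep and torsion-free, and assume that $P/N$ is either free or embeds in a
member of\/ $\xx$. Then the normal closure $K$ of $N$ is torsion-free and
$\overline H=H/K$ is good.

Moreover, if $Q\leq H$ has odd prime order, then every finite subgroup of\/
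$\overline H$ that contains the image of $Q$ lies in the image of $M_Q$.
\end{proposition}

\proof By Fact \ref{dehn}, $\overline H$ is hyperbolic and $K$ is the free
product of the torsion-free groups $N_t=tNt^{-1}$, $t\in T$. So $K$ is
torsion-free.

Let $R$ be a complex for $H$ as in Fact \ref{hyp}(iv). After barycentric
subdivision, the stabiliser of each simplex fixes it pointwise. Form the
join $R*(H/P)$ of $R$ with the discrete $H$-set $H/P$, and put
\[ Y=K\backslash\big(R*(H/P)\big). \]
Then $\overline H$ acts on the finite-dimensional CW-complex $Y$, and the
stabiliser of each cell fixes it pointwise. There are three kinds of
points in $Y$.
\begin{itemize}
\item The points of $Y_0=K\backslash R$. Their stabilisers are isomorphic
images of finite subgroups of $H$.
\item The images of the points of $H/P$, which we call {\it apices}. Their
stabilisers are the conjugates of $PK/K\cong P/N$.
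\item The remaining points. Their stabilisers are images of finite
subgroups of conjugates of $P$, and so have order at most $2$.
\end{itemize}

\noindent {\bf $(a)$} {\it $Y$ is acyclic.}\vspace{1ex}

The cosets $tP$, $t\in T$, represent the $K$-orbits on $H/P$, and the
stabiliser of $tP$ in $K$ is $N_t$. Thus $Y$ is the double mapping
cylinder of
\[ K\backslash R\ \longleftarrow\ \coprod_{t\in T}N_t\backslash R\
\longrightarrow\ T. \]
As $K$ is torsion-free, it acts freely on $R$. Hence $K\backslash R$ and
$N_t\backslash R$ are classifying spaces for $K$ and $N_t$. Since $K$ is
the free product of the $N_t$, the left map induces an isomorphism on
homology in all positive degrees. The right map induces an isomorphism in
degree $0$. The Mayer--Vietoris sequence gives $(a)$.\vspace{1ex}

\noindent {\bf $(b)$} {\it Let $\overline Q\neq 1$ be a finite
$p$-subgroup of\/ $\overline H$, where $p$ is odd. Its fixed point set is
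either a single apex or a non-empty subset of $Y_0$. In the second case
the finite subgroups $Q$ of $H$ with image $\overline Q$ form one
$K$-conjugacy class, and $N_{\overline H}(\overline Q)$ is the image of
the finite group $N_H(Q)$.}\vspace{1ex}

The fixed point set is non-empty and connected by $(a)$ and Fact
\ref{smith}, and it contains no point of the third kind. This gives the
first assertion.

Assume that it lies in $Y_0$. For a point $r\in R$ above a fixed point,
let $Q_r$ be the stabiliser of $r$ in the full preimage of $\overline Q$.
It maps isomorphically onto $\overline Q$. Since $R\to Y_0$ is a covering,
uniqueness of path lifting shows that $Q_r$ is constant along any lift of
a path in the fixed point set. Hence the groups $Q_r$ form one
$K$-conjugacy class. Every finite subgroup $Q$ with image $\overline Q$
fixes some $r\in R$, and then $Q=Q_r$. The statement on normalisers now
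follows by the Frattini argument.\vspace{1ex}

\noindent {\bf $(c)$} {\it Every finite subgroup $\overline F$ of\/
$\overline H$ fixes a point of $Y$.}\vspace{1ex}

A Sylow 2-subgroup of $\overline F$ fixes a point by Fact \ref{smith}, so
it has order at most $2$. We may therefore assume that $|\overline F|>2$.
Then $\overline F$ has a non-trivial normal 2-complement, which is
solvable by the odd order theorem. Hence $\overline F$ has a normal
$p$-subgroup $\overline Q\neq 1$ for some odd $p$. By $(b)$, the group
$\overline F\leq N_{\overline H}(\overline Q)$ either fixes an apex or is
the image of a finite subgroup of $H$. In the latter case it fixes a point
of $Y_0$.\vspace{1ex}

Condition (G1) for $\overline H$ follows from $(c)$ and the list of
stabilisers. To prove (G2), let $\overline Q$ have odd prime order and let
$\overline F\geq\overline Q$ be finite. By $(c)$, $\overline F$ fixes one
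of the fixed points of $\overline Q$.

Suppose that $\overline Q$ fixes only an apex. Then $P/N$ has torsion and
so is finite. The stabiliser of the apex contains $\overline F$ and
$N_{\overline H}(\overline Q)$, and we take it as $M_{\overline Q}$.

Otherwise choose $Q$ as in $(b)$. Now $\overline F$ fixes a point of
$Y_0$, so it is the image of a finite subgroup $F$ of $H$. By $(b)$ we may
conjugate $F$ by an element of $K$ so that $Q\leq F$. Then $F\leq M_Q$.
Hence the image of $M_Q$ contains both $\overline F$ and
$N_{\overline H}(\overline Q)$, and we take it as $M_{\overline Q}$. This
also proves the last assertion, since the image of a finite subgroup of
$H$ has a fixed point in $Y_0$. \eop

\begin{corollary}\label{torsion}
Let $G$ be admissible and $g\in G$.
\begin{itemize}
\item[(i)] $G$ has an admissible quotient in which the image of $g$ has
finite order.
\item[(ii)] If $g\neq 1$, then $G$ has an admissible quotient in which the
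normal closure of the image of $g$ contains an involution.
\end{itemize}
\end{corollary}

\proof In (i) we may assume that $g$ has infinite order, and we put
$P=E(g)$. In (ii), Lemma \ref{elem} and Fact \ref{free}(ii) give an
element $y$ of infinite order in the normal closure of $g$ with
$E(y)=\langle y\rangle$, and we put $P=\langle y\rangle$.

Fix a subgroup $Q\leq G$ of odd prime order and an element
$h\in G\setminus M_Q$. Apply Fact \ref{dehn} with $\Omega=M_Q\cup\{h\}$.
By Lemma \ref{elem}, $P$ has an infinite cyclic subgroup
$\langle x\rangle$ of index at most $2$, and we choose $x$ to generate $P$
if $P\cong\zz$. Put $N=\langle x^{2n}\rangle$ if $P\cong\zz$, and
$N=\langle x^n\rangle$ otherwise. For odd $n$ the quotient $P/N$ is
$D_{2n}$ if $P\cong D_\infty$, and $\zz_{2n}$ in the other two cases. By
the hypotheses on $\xx$ we can choose an odd $n$ such that $N$ is deep and
$P/N$ embeds in a member of $\xx$.

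Proposition \ref{fill} yields a good quotient $\overline G$ with
torsion-free kernel. It is generated by three involutions and contains a
copy of $Q$. If it were finite, it would equal the image of $M_Q$,
contrary to injectivity on $\Omega$. So $\overline G$ is admissible. The
image of $P$ is finite, which proves (i). In (ii) the image of $y^n$ is an
involution. \eop

\section{Amalgams over finite subgroups}

We now have to place a given finite subgroup inside a member of $\xx$.
This is done by an amalgamation, followed by a filling that removes the
new generators.

\begin{lemma}\label{amalgam}
Let $G$ be good. Let $F$ be either trivial or a maximal finite subgroup of
$G$, and let $F$ be embedded in $X\in\xx$. Then $H=G*_FX$ is good.
\end{lemma}

\proof $H$ is hyperbolic by Fact \ref{hyp}. Its finite subgroups are
conjugate into $G$ or $X$, so (G1) holds. Consider the Bass--Serre tree,
with vertices $hG$ and $hX$ and edges $hF$, where $h\in H$. Let $Q\leq H$
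have odd prime order.

We claim that $Q$ fixes at most one edge at each vertex of type $G$. After
conjugation it suffices to show that $Q\leq F\cap gFg^{-1}$ with $g\in G$
implies $g\in F$. In this situation $F$ and $gFg^{-1}$ are maximal finite
subgroups of $G$ containing $Q$, so they coincide by (G2). As $|F|>2$, the
group $N_G(F)$ is finite and hence equal to $F$. Thus $g\in F$.

The fixed tree of $Q$ is therefore either a single vertex of type $G$, or
it contains exactly one vertex $v$ of type $X$ and all its other vertices
are adjacent to $v$. This tree is preserved by $N_H(Q)$, and every finite
subgroup containing $Q$ fixes one of its vertices. In the first case (G2)
follows from (G2) for $G$.

In the second case $N_H(Q)$ fixes $v$. Suppose that a finite subgroup
$F_1\geq Q$ fixes a neighbour $v'$ of $v$. The stabiliser of the edge
$vv'$ is a maximal finite subgroup of the stabiliser of $v'$, and it
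contains $Q$. By (G2) for $G$ it contains $F_1$. So $F_1$ fixes $v$ as
well, and the stabiliser of $v$ serves as $M_Q$. \eop

\begin{lemma}\label{malnormal}
Let $G$ be admissible and $H=G*_FX$, where $X$ is finite and
$X\setminus F=\{x_1,\ldots,x_m\}$ with $m\geq 1$. There are elements $a,b$
and $u_j,v_j$, $1\leq j\leq m$, of $G$ such that $a$, $b$ and the elements
$t_j=u_jx_jv_j^{-1}$ freely generate a malnormal quasiconvex subgroup $P$
of $H$.
\end{lemma}

\proof By Lemma \ref{elem} and Fact \ref{free}(i), $G$ has a malnormal
quasiconvex free subgroup $B$ of rank $(2m+2)|F|^2$. Clearly $B\cap F=1$.
If $e,e'\in F$ and $e\neq 1$, then $B\cap eBe'$ has at most one element,
because for $d_1,d_2$ in this set $d_1d_2^{-1}\in B\cap eBe^{-1}=1$. The
union $\Delta$ of these sets thus has fewer than $|F|^2$ elements.

Divide a basis of $B$ into $|F|^2$ blocks of size $2m+2$. The subgroups
generated by different blocks intersect trivially, so one of them, say
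$B_0$, contains no non-trivial element of $\Delta$. Call its basis
$a,b,u_1,v_1,\ldots,u_m,v_m$. Put
\[ A=\langle a,b\rangle,\qquad W=\{u_1,v_1,\ldots,u_m,v_m\}. \]
As a free factor of $B$, the group $A$ is malnormal and undistorted in
$G$.\vspace{1ex}

\noindent {\bf $(a)$} {\it $P$ is free on the given generators, $P\cap G=A$,
and $P$ is quasiconvex.}\vspace{1ex}

Take a reduced word in $a,b,t_1,\ldots,t_m$ with $k\geq 1$ letters of the
form $t_j^{\pm1}$. Substitution turns it into a product
\[ g_0y_1g_1\cdots y_kg_k, \qquad y_l\in X\setminus F,\quad g_l\in B_0. \]
For $0<l<k$ we have $g_l=w^{-1}cw'$, where $w,w'\in W$, $c\in A$, and
$c\neq 1$ or $w\neq w'$. Also $g_0\in AW$ and $g_k\in W^{-1}A$. So all
$g_l$ are non-trivial elements of $B$ and lie outside $F$. The product is
therefore reduced in $G*_FX$, which proves the first two statements.

Choose a finite generating set of $G$ that contains $F$, and add $X$ to
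it. Every element of $H$ is then represented by a shortest word whose
syllables give a reduced form. The syllables of two reduced forms of the
same element differ only by factors from $F$. Hence the length of the
above product is at least $k+\sum_l\max(0,|g_l|-2)$, where $|g_l|$ denotes
length in $G$. As $A$ is undistorted in $G$, it follows that $P$ is
undistorted in $H$, and so quasiconvex.\vspace{1ex}

\noindent {\bf $(b)$} {\it $P$ is malnormal.}\vspace{1ex}

Let $o$ be the vertex $G$ of the Bass--Serre tree. The $P$-translates of
the segments $[o,t_jo]$ form a $P$-invariant subtree $\Gamma$. Its
vertices of type $G$ form the orbit $Po$, and its edges at $o$ are the
edges $sF$ with $s\in AW$.

Let $h\in H$ and $1\neq z\in P\cap hPh^{-1}$. We have to show that
$h\in P$. The element $z$ has infinite order. So it either fixes exactly
one vertex, which has type $G$, or it has an axis. This vertex or axis
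lies in both $\Gamma$ and $h\Gamma$. After multiplying $h$ on both sides
by elements of $P$ and conjugating $z$ accordingly, we may assume that
$h\in G$ and that $o$ is the fixed vertex or lies on the axis. In the
first case $z\in A\cap hAh^{-1}$ by $(a)$, and hence $h\in A$.

In the second case the two edges of the axis at $o$ can be written as
$s_lF=hs_l'F$ with $s_l,s_l'\in AW$, for $l=1,2$. Write $hs_l'=s_le_l$
with $e_l\in F$, and put $d=s_1^{-1}s_2$ and $d'=(s_1')^{-1}s_2'$. These
are non-trivial elements of $B_0$, and
\[ d=e_1d'e_2^{-1}. \]
Since $d\notin\Delta$, we have $e_1=1$. Then $e_2\in B\cap F=1$, so
$d=d'$. Let $s_1=cw$ and $s_1'=c'w'$ with $c,c'\in A$ and $w,w'\in W$. The
reduced words for $d$ and $d'$ begin with $w^{-1}$ and $(w')^{-1}$
respectively. Hence $w=w'$ and $h=s_1(s_1')^{-1}=c(c')^{-1}\in A$. \eop

\begin{proposition}\label{saturate}
Let $G$ be admissible. Let $F$ be either trivial or a maximal finite
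subgroup of $G$, and let $F$ be embedded in $X\in\xx$. Then $G$ has an
admissible quotient in which the image of $F$ lies in a subgroup
isomorphic to $X$.
\end{proposition}

\proof We may assume that $F\neq X$. The group $H=G*_FX$ is good by Lemma
\ref{amalgam}. Let $P$ and $A=\langle a,b\rangle$ be as in Lemma
\ref{malnormal}, and let $S\subseteq P\setminus\{1\}$ be given by Fact
\ref{dehn}.

There is a retraction $\rho:P\to A$ that maps no element of $S$ to $1$.
This is a standard property of non-abelian free groups. Explicitly, let
$\ell$ exceed the lengths of all elements of $S$ in the given basis of
$P$, and put $z_j=ab^{\ell+j}$. If $c\in A$ has length less than $\ell$,
then $z_j$ commutes with $cz_kc^{-1}$ only when $j=k$ and $c=1$. So the
cancellation in $z_j^rcz_k^s$ is otherwise bounded independently of $r$
and $s$, and $\rho(t_j)=z_j^n$ works for all large $n$.

The kernel $N$ of $\rho$ is deep and torsion-free, and $P/N\cong A$ is
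free. By Proposition \ref{fill} its normal closure $K$ is torsion-free and
$\overline H=H/K$ is good. The group $\overline H$ is infinite, as it
contains $P/N$. Modulo $K$ we have
\[ x_j=u_j^{-1}\rho(t_j)v_j\in G, \]
so $G$ maps onto $\overline H$. Hence $\overline H$ is an admissible
quotient of $G$. Finally $X$ embeds in $\overline H$, since $K$ is
torsion-free. \eop

\section{Proof of the theorem}

Choose an odd $n>1$ such that $D_{2n}$ embeds in a member of $\xx$, and
put $G_0=D_{2n}*\zz_2$. A non-trivial finite subgroup of $G_0$ fixes a
unique vertex of the Bass--Serre tree, so $G_0$ is good. It is clearly
admissible.

Let $g_1,g_2,\ldots$ list the elements of $G_0$, and let $X_1,X_2,\ldots$
list the members of $\xx$ up to isomorphism. Let $S_1,S_2,\ldots$ list the
finite subsets of $G_0$, each of them occurring infinitely often. We pass
from an admissible quotient $G_{k-1}$ of $G_0$ to $G_k$ by taking four
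admissible quotients in succession. At each step, images are taken in the
current quotient.
\begin{itemize}
\item[(1)] Give the image of $g_k$ finite order, by Corollary
\ref{torsion}(i).
\item[(2)] If the image of $g_k$ is non-trivial, put an involution into
its normal closure, by Corollary \ref{torsion}(ii).
\item[(3)] If the image of $S_k$ is a subgroup, choose a maximal finite
subgroup $F$ containing it. By (G1), $F$ embeds in some $X\in\xx$. Put $F$
into a subgroup isomorphic to $X$, by Proposition \ref{saturate}.
\item[(4)] Create a subgroup isomorphic to $X_k$, by Proposition
\ref{saturate} with $F=1$.
\end{itemize}
Let $G$ be the direct limit of $G_0\to G_1\to\cdots$. All these maps have
torsion-free kernels, so every finite subgroup of a group occurring in the
construction maps injectively into $G$. In particular $G$ is generated by
three involutions. It is periodic by (1). By (4) it contains a copy of
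every member of $\xx$, and hence it is infinite.\vspace{1ex}

\noindent {\bf $(a)$} {\it $G$ is saturated with $\xx$.}\vspace{1ex}

\proof Let $F\leq G$ be finite, and choose $S\subseteq G_0$ that maps
bijectively onto $F$. The finitely many relations in the multiplication
table of $F$ hold in $G_k$ for all large $k$. For these $k$ the image of
$S$ in $G_k$ is a subgroup. Since $S=S_k$ for infinitely many $k$, step
(3) eventually puts this image into a subgroup isomorphic to a member of
$\xx$. That subgroup embeds in $G$, and its image contains $F$. \eop

\noindent {\bf $(b)$} {\it $G$ is simple.}\vspace{1ex}

\proof By $(a)$, no finite subgroup of $G$ has order divisible by $4$. Two
distinct involutions thus generate a dihedral group of twice odd order, in
which they are conjugate. So all involutions of $G$ are conjugate.

A non-trivial normal subgroup of $G$ contains the non-trivial image of
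some $g_k$. By (2) it contains an involution. It then contains the three
generators of $G$. \eop

This proves Theorem \ref{main}.

\section{Corollaries}

The first corollary describes the groups used in Corollary \ref{answer}
more closely.

\begin{corollary}\label{affine}
Let $\pi$ be an infinite set of primes congruent to $3$ modulo $4$. There
is an infinite simple periodic group $G_\pi$, generated by three
involutions, with the following properties.
\begin{itemize}
\item[(i)] $G_\pi$ is saturated with the groups $\AGL_1(p)$, $p\in\pi$.
\item[(ii)] The centraliser $C$ of an involution is malnormal.
\item[(iii)] The elements that lie in no conjugate of $C$ are the products
of two distinct involutions, and $\pi$ is the set of their orders.
\end{itemize}
In particular there are $2^{\aleph_0}$ pairwise non-isomorphic finitely
generated counterexamples to Question \ref{q2}.
\end{corollary}

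\proof Apply Theorem \ref{main} to $\{\AGL_1(p):p\in\pi\}$. This gives
(i). If $x$ centralises distinct involutions $i$ and $j$, then
$\langle x,i,j\rangle$ is finite and so embeds in some $\AGL_1(p)$. There
$x$ fixes the two distinct points fixed by $i$ and by $j$, so $x=1$. This
proves (ii).

By (i), every non-trivial element either centralises an involution or is a
non-trivial translation in a subgroup $\AGL_1(p)$, and hence a product of
two distinct involutions. Conversely, a product $x$ of two distinct
involutions has order $p$ for some $p\in\pi$, and is inverted by an
involution $j$. If $x$ centralised an involution $i$, it would also
centralise $jij$. Then $jij=i$ by (ii), and $j=i$ as there is no
four-subgroup. This is absurd, since $x\neq x^{-1}$. Every $p\in\pi$
occurs as an order because $G_\pi$ contains $\AGL_1(p)$. So (iii) holds,
and $G_\pi$ determines $\pi$. \eop

\begin{corollary}
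There is a simple periodic group, generated by three involutions and
saturated with finite Frobenius groups, that contains a copy of every
finite Frobenius group whose order is not divisible by $4$.
\end{corollary}

\proof The class of these Frobenius groups satisfies the hypotheses of
Theorem \ref{main}. \eop

The last corollary shows that the local finiteness theorem for dihedral
groups \cite{AK} does not extend to the nearby class of wreath products
$\zz_n\wr\zz_2$.

\begin{corollary}
There is a finitely generated infinite simple periodic group saturated
with the groups $\zz_n\wr\zz_2$, $n$ odd.
\end{corollary}

\proof For odd $n$ the group $\zz_n\wr\zz_2\cong D_{2n}\times\zz_n$ has
order $2n^2$ and contains both $D_{2n}$ and $\zz_{2n}$. So Theorem
\ref{main} applies. \eop

\begin{thebibliography}{99}

\bibitem{AK} B.~Amberg and L.~Kazarin, Periodic groups saturated by
dihedral subgroups, in: {\it Ischia Group Theory 2010}, World Scientific,
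2012, 11--19.

\bibitem{Am} M.~Amelio, Non-split sharply 2-transitive groups of bounded
exponent, preprint, 2025.

\bibitem{Bow} B.~H. Bowditch, Relatively hyperbolic groups, {\it Internat.
J. Algebra Comput.} {\bf 22} (2012), 1250016.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, {\it Metric Spaces of
Non-Positive Curvature}, Springer, 1999.

\bibitem{Br} K.~S. Brown, {\it Cohomology of Groups}, Springer, 1982.

\bibitem{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, Hyperbolically
embedded subgroups and rotating families in groups acting on hyperbolic
spaces, {\it Mem. Amer. Math. Soc.} {\bf 245} (2017), no.~1156.

\bibitem{DS1} B.~E. Durakov and A.~I. Sozutov, On periodic groups
saturated with finite Frobenius groups, {\it Izv. Irkutsk. Gos. Univ. Ser.
Mat.} {\bf 35} (2021), 73--86.

\bibitem{DS2} B.~E. Durakov and A.~I. Sozutov, On groups with involutions
saturated by finite Frobenius groups, {\it Siberian Math. J.} {\bf 63}
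(2022).

\bibitem{Hull} M.~Hull, Small cancellation in acylindrically hyperbolic
groups, {\it Groups Geom. Dyn.} {\bf 10} (2016), 1077--1119.

\bibitem{Kour} E.~I. Khukhro and V.~D. Mazurov (eds.), {\it Unsolved
Problems in Group Theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{MOS} V.~D. Mazurov, A.~Yu. Ol'shanskii and A.~I. Sozutov,
Infinite groups of finite period, {\it Algebra Logika} {\bf 54} (2015),
243--251.

\bibitem{MS} D.~Meintrup and T.~Schick, A model for the universal space
for proper actions of a hyperbolic group, {\it New York J. Math.} {\bf 8}
(2002), 1--7.

\bibitem{Ol} A.~Yu. Ol'shanskii, On residualing homomorphisms and
$G$-subgroups of hyperbolic groups, {\it Internat. J. Algebra Comput.}
{\bf 3} (1993), 365--409.

\bibitem{Os1} D.~Osin, Peripheral fillings of relatively hyperbolic
groups, {\it Invent. Math.} {\bf 167} (2007), 295--326.

\bibitem{Os2} D.~Osin, Small cancellations over relatively hyperbolic
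groups and embedding theorems, {\it Ann. of Math.} {\bf 172} (2010),
1--39.

\bibitem{PS} N.~Petrosyan and B.~Sun, Cohomology of group theoretic Dehn
fillings II, {\it Adv. Math.} {\bf 437} (2024), 109412.

\bibitem{SD} A.~I. Sozutov and E.~B. Durakov, Two questions in the
Kourovka Notebook, {\it Algebra Logika} {\bf 52} (2013), 632--637.

\bibitem{Sun} B.~Sun, Cohomology of group theoretic Dehn fillings I:
Cohen--Lyndon type theorems, {\it J. Algebra} {\bf 542} (2020), 277--307.

\end{thebibliography}

\end{document}
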